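\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Controlled Realization of the Landau-Ginzburg Model in Mass-Deformed ABJM Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We realize the 3-dimensional relativistic Landau-Ginzburg model in the ABJM model without freezing any field by hand. An exact abelian truncation of ABJM with $\mathcal N=2$ real masses has a limit, controlled by a parameter $\ve$, in which every smooth Landau-Ginzburg solution is approximated by exact ABJM solutions. This holds in both phases, for the ungauged model and for every Ginzburg-Landau parameter $\kappa\geq 1/2$, so it includes type I and type II superconductors. The earlier embedding required $\kappa=1/\sqrt2$ and an additional constraint on the solutions. We show that its order parameter is degenerate with $N-2$ other modes, and that no ansatz of that type can be exact. At the $\mathcal N=6$ point we obtain the complex $\phi^4$ theory and the real double-well theory, with errors of order $1/N^2$ and $1/N$ respectively.
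\end{abstract}

\maketitle

\section{Introduction}

Holography \cite{Maldacena} translates strongly coupled field theory into classical gravity, and planar condensed matter is one of its natural targets \cite{Hartnoll}. The field theories with known duals are large $N$ matrix theories, however, while a superfluid or a superconductor is described by one order parameter and at most one abelian gauge field. The standard example is the relativistic Landau-Ginzburg (LG) model,
\begin{equation}
{\cal L}=-\frac{1}{4e^2}f_{\mu\nu}f^{\mu\nu}-|D_\mu\psi|^2-r|\psi|^2-\lambda|\psi|^4 ,
\label{LG}
\end{equation}
with $D_\mu=\partial_\mu+ia_\mu$, $f=da$ and $\lambda>0$. For $e=0$, by which we mean $a_\mu=0$, it describes the superfluid-insulator transition of the boson Hubbard model \cite{Sachdev}. For $e>0$ and $r<0$ it describes a superconductor, of type I or type II according to whether $\kappa=\sqrt\lambda/e$ lies below or above the Bogomolny value $1/\sqrt2$.

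Mohammed, Murugan and Nastase \cite{MMN,MMN2} proposed to find (\ref{LG}) inside the ABJM model \cite{ABJM}. They constructed an exact abelian truncation of its $\mathcal N=6$ massive deformation \cite{HLLLP,GRVV}, and reached (\ref{LG}) by setting one scalar to a constant $b$. As they noted, the equation of motion of $b$ then survives as a constraint, which they solved with BPS configurations. Their construction also fixes $\kappa=1/\sqrt2$. The abelian truncation has since been given $\mathcal N=2$ and $\mathcal N=4$ supersymmetry \cite{MN,HKKT} and a nonrelativistic limit \cite{NR}, and other ans\"atze embed self-dual vortices \cite{Arai,KKKN,AK}. To our knowledge none of these works removes the constraint. In four dimensions the LG model has been obtained from $\mathcal N=4$ super Yang-Mills theory \cite{CLN}, again at $\kappa=1/\sqrt2$, by adding a Fayet-Iliopoulos term that singles out a direction in the gauge group.

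In this note we lift both restrictions. We first show that no ansatz of the type used in \cite{MMN} can embed (\ref{LG}) exactly, and that the LG mode of \cite{MMN} is not the only light one. We then give a new exact truncation of ABJM with supersymmetric real masses. We prove that in a limit it reproduces {\it every} smooth solution of (\ref{LG}), for any $r$ and any $\lambda\geq e^2/4$, with an error estimate. Finally, we obtain two ungauged LG models in the $\mathcal N=6$ theory itself, with $1/N$ as the small parameter.

Let us be precise about what is claimed. A truncation is {\it consistent} if all of its solutions solve the full ABJM equations. Our truncations are consistent in this sense at every finite value of their parameters, and only the step from them to (\ref{LG}) involves a limit. All statements are classical, with the fermions set to zero. The conversion of Chern-Simons fields into a Maxwell field by a large VEV is due to Mukhi and Papageorgakis \cite{MP,Mukhi}, and was applied to deformations of ABJM in \cite{KKT}. What we add is a truncation in which the VEV obeys its own equation of motion, the couplings $r$ and $\kappa$ can be tuned, and the solutions converge.

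\section{ABJM and its real mass deformations}

We use signature $(-++)$ and write the four $U(N)\times U(N)$ bifundamental scalars as $C^I=(Q^\alpha,R^\alpha)$, $\alpha=1,2$. After rescaling them by $\sqrt{k/2\pi}$, the bosonic action is
\begin{align}
S=\frac{k}{2\pi}\int d^3x\Big[&{\rm CS}(A)-{\rm CS}(\hat A)\nonumber\\
&-\Tr D_\mu C_I^\dagger D^\mu C^I-V\Big],
\label{action}
\end{align}
where ${\rm CS}(A)=\frac12\epsilon^{\mu\nu\tau}\Tr(A_\mu\partial_\nu A_\tau+\frac{2i}{3}A_\mu A_\nu A_\tau)$ and $D_\mu C=\partial_\mu C+iA_\mu C-iC\hat A_\mu$. In $\mathcal N=2$ language \cite{BKKS} the potential is a sum of D-terms and F-terms,
\begin{align}
V={}&\sum_I\|m_IC^I+\sigma C^I-C^I\hat\sigma\|^2\nonumber\\
&+4\sum_\alpha\|Q^1R_\alpha^\dagger Q^2-Q^2R_\alpha^\dagger Q^1\|^2\nonumber\\
&+4\sum_\alpha\|R^1Q_\alpha^\dagger R^2-R^2Q_\alpha^\dagger R^1\|^2 .
\label{pot}
\end{align}
Here $\|X\|^2=\Tr X^\dagger X$ and
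\begin{equation}
\sigma=\sum_Is_IC^IC_I^\dagger,\qquad \hat\sigma=\sum_Is_IC_I^\dagger C^I,
\end{equation}
with $s_I=+1$ for $R^\alpha$ and $s_I=-1$ for $Q^\alpha$. The numbers $s_Im_I$ are the real masses of the chiral fields $R^\alpha$ and $Q_\alpha^\dagger$. They preserve $\mathcal N=2$ supersymmetry when the superpotential is neutral, that is, when $\sum_Is_Im_I=0$. This family of deformations is familiar from localization and from holography \cite{KWY,FP}. We will use
\begin{equation}
m_{R^1}=m_1,\quad m_{Q^\alpha}=m_2,\quad m_{R^2}=2m_2-m_1 .
\label{masses}
\end{equation}
The case $m_1=m_2=\mu$ is the $\mathcal N=6$ theory \cite{GRVV,KKKN} studied in \cite{MMN}, whose parameter $c^2$ equals $\mu$ in our units.

Besides gauge transformations, (\ref{action}) is invariant under independent phase rotations of the four scalars, under an $SU(2)$ acting on $Q^\alpha$, and under charge conjugation $(C,A,\hat A)\to(\bar C,-\bar A,-\bar{\hat A})$. When $m_1=m_2$ there is also an $SU(2)$ acting on $R^\alpha$. We obtain consistent truncations from the principle of symmetric criticality \cite{Palais}: if one keeps exactly the fields invariant under a compact group of linear symmetries, then the solutions of the reduced action solve the full equations.

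It will be convenient to have the LG equations in first order form. With $(\curl a)^\mu=\epsilon^{\mu\nu\tau}\partial_\nu a_\tau$ and $j_\mu=2\,\im(\bar\psi D_\mu\psi)$, they read
\begin{gather}
D^2\psi=(r+2\lambda|\psi|^2)\psi,\nonumber\\
\curl a=e^2W,\qquad \curl W=j,\label{LGeq}\\
\partial\cdot a=\partial\cdot W=0 .\nonumber
\end{gather}
For $e>0$ the second line defines $W$ and gives Maxwell's equations, and we have chosen the Lorenz gauge. For $e=0$ the field $W$ is a spectator. It exists because $j$ is conserved: we solve $\curl W=j$ by the Poincar\'e lemma and add a gradient to remove the divergence.

\section{Obstructions to an exact reduction}

The reduction of \cite{MMN} sets $m_1=m_2=\mu$, $Q^\alpha=0$, $R^1=bG^1$ and $R^2=\chi G^2$, where $(G^1)_{ij}=\sqrt{i-1}\,\delta_{ij}$ and $(G^2)_{ij}=\sqrt{N-i}\,\delta_{i+1,j}$ are the fuzzy sphere matrices of \cite{GRVV}. Holding $b$ constant gives (\ref{LG}) for $\chi$, with
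\begin{equation}
e^2=2\lambda=2|b|^2,\qquad r=|b|^4-4\mu|b|^2+\mu^2 .
\end{equation}
The constraint is severe. On the insulating vacuum, where $\chi$ and the gauge fields vanish, the equation of motion of $b$ is $\mu^2b=0$, so even this solution fails to lift.

It was also argued in \cite{MMN}, on physical grounds, that $\chi$ is the only light mode near $r=0$. We can test this directly. Let $R^1$ be diagonal, with $|R^1_{ii}|^2=\ell_i$, and expand (\ref{pot}) to second order in the other three scalars. The F-terms do not contribute, since each contains $R^1$ at most once. An entry $C^I_{ij}$ gets one mass term from its own D-term and another from the cross term in the D-term of $R^1$, for a total of
\begin{equation}
M^2(C^I_{ij})=(m_I+\ell_i-\ell_j)^2+2s_Im_1(\ell_i-\ell_j).
\label{spectrum}
\end{equation}
The phase symmetries prevent these entries from mixing with $R^1$ or with the gauge fields. For $\ell_i=(i-1)|b|^2$ we find
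\begin{equation}
M^2(R^2_{i,i+s})=s^2|b|^4-4s\mu|b|^2+\mu^2,
\end{equation}
independently of $i$. Thus {\it all $N-1$ entries of the first superdiagonal of $R^2$ have $M^2=r$}, and $\chi$ is only one combination of them. At the critical point $|b|^2=(2-\sqrt3)\mu$ the superdiagonals with $1<s<7+4\sqrt3$ are moreover tachyonic. For $N\geq3$ the argument for quantum decoupling in \cite{MMN} therefore fails.

One might hope to remove the constraint by changing the matrices, or by letting $b$ depend on $\chi$. Consider any ansatz in which the $C^I$ are smooth matrix functions of $\psi$ and $\bar\psi$, while $A_\mu$ and $\hat A_\mu$ are linear combinations of $a_\mu$, $(\curl a)_\mu$, $D_\mu\psi$ and $\overline{D_\mu\psi}$, with coefficients of the same kind. This class contains the ansatz of \cite{MMN}.

{\it For any $N$ and any masses $m_I$, if such an ansatz maps all LG solutions to ABJM solutions, then its gauge invariant scalar operators do not depend on $|\psi|$.}

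To see this, take $a=0$ and $\psi=e^{i\vartheta}\varphi(t)$, with $\vartheta$ constant and $\varphi$ real. The gauge fields are functions of $\varphi$ times $d\varphi$, so a gauge transformation depending only on $\varphi$ removes them. We then have $C=\Gamma(\varphi)$ for some curve $\Gamma$. With the gradient taken in the inner product $\re\Tr X^\dagger Y$, the ABJM equation $2\Box C=\nabla V$ becomes
\begin{equation}
2(r\varphi+2\lambda\varphi^3)\,\Gamma'-2\dot\varphi^2\,\Gamma''=\nabla V(\Gamma).
\end{equation}
Since $\varphi$ and $\dot\varphi$ can be prescribed independently, $\Gamma''=0$. Hence $\Gamma=C_0+\varphi X$, and
\begin{equation}
\nabla V(C_0+\varphi X)=2(r\varphi+2\lambda\varphi^3)X
\label{line}
\end{equation}
identically in $\varphi$. Now (\ref{pot}) is the squared norm of a homogeneous cubic map plus a linear one. Along the line $\Gamma$, write this sum as $S_3\varphi^3+S_2\varphi^2+O(\varphi)$, where $S_3$ is independent of $C_0$ and $S_2$ is linear in $C_0$. Pairing (\ref{line}) with $X$ shows that $V$ is quartic along the line, so that
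\begin{equation}
S_3=0,\qquad \|S_2\|^2=\lambda\|X\|^2 .
\end{equation}
It follows that $V(\tau C_0+\varphi X)=\tau^2\|S_2\|^2\varphi^4+O(\varphi^3)$. Pairing (\ref{line}) with $C_0$ therefore gives $2\|S_2\|^2\varphi^4+O(\varphi^3)$ on the left, and at most a cubic on the right. So $S_2=0$, and hence $X=0$, as claimed.

In other words, a background that generates a quartic coupling is necessarily sourced by it. We will let the background respond, and arrange for the response to be small.

\section{Consistent Abelian Truncation and Landau-Ginzburg Limit}

Let $N=4n$ and let $E_{ij}$ be the $4\times4$ matrix units. With every matrix tensored with $\one_n$, consider the ansatz
\begin{align}
R^1&=\diag(b,\rho_+,\bar b,\rho_-),\qquad R^2=0,\nonumber\\
Q^1&=\chi_+E_{12}+\chi_-E_{43},\nonumber\\
Q^2&=\bar\chi_+E_{32}+\bar\chi_-E_{41},\label{ansatz}\\
A_\mu&=(a_\mu+\tfrac12w_\mu)\,\diag(1,0,-1,0),\nonumber\\
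\hat A_\mu&=(a_\mu-\tfrac12w_\mu)\,\diag(1,0,-1,0),\nonumber
\end{align}
where $b,\chi_\pm$ are complex and $\rho_\pm,a_\mu,w_\mu$ are real. Like the ansatz of \cite{MMN}, it turns on ${\cal O}(N)$ matrix entries collectively.

This truncation is consistent. Invariance under the diagonal $U(n)$ gives the factor $\one_n$. Next, multiply $Q^1,Q^2,R^2$ by arbitrary phases $\tau_1,\tau_2,\tau_3$, and conjugate all fields by
\begin{equation}
\diag\big(\tau_1^{-1},1,\tau_2^{-1},(\tau_1\tau_2)^{-1}\big).
\end{equation}
The invariant entries are the diagonals of $R^1$, $A$ and $\hat A$, together with $Q^1_{12}$, $Q^1_{43}$, $Q^2_{32}$ and $Q^2_{41}$. Finally, combine charge conjugation with $Q^1\leftrightarrow Q^2$ and the exchange of the gauge indices $1$ and $3$. The fields fixed by this involution are exactly (\ref{ansatz}).

On the ansatz, $\sigma$ and $\hat\sigma$ are diagonal, with
\begin{align}
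\sigma_1=\sigma_3&=|b|^2-|\chi_+|^2,&\hat\sigma_1=\hat\sigma_3&=|b|^2-|\chi_-|^2,\nonumber\\
\sigma_2&=\rho_+^2,&\hat\sigma_2&=\rho_+^2-2|\chi_+|^2,\nonumber\\
\sigma_4&=\rho_-^2-2|\chi_-|^2,&\hat\sigma_4&=\rho_-^2 .
\end{align}
The only nonzero F-term is $Q^1R_1^\dagger Q^2-Q^2R_1^\dagger Q^1=2i\,\im(b\chi_-\bar\chi_+)E_{42}$. The action thus reduces to
\begin{widetext}
\begin{align}
S&=\frac{kN}{4\pi}\int d^3x\Big[w\cdot\curl a-|(\partial+iw)b|^2-\sum_\pm\Big(|(\partial+ia\pm\tfrac i2w)\chi_\pm|^2+\tfrac12(\partial\rho_\pm)^2\Big)-U\Big],\label{reduced}\\
U&=|b|^2\big(m_1-|\chi_+|^2+|\chi_-|^2\big)^2+8\big(\im b\chi_-\bar\chi_+\big)^2
+\sum_\pm\Big[\tfrac12\rho_\pm^2\big(m_1\pm2|\chi_\pm|^2\big)^2+|\chi_\pm|^2\big(|b|^2-\rho_\pm^2\pm m_2+|\chi_\pm|^2\big)^2\Big].\nonumber
\end{align}
\end{widetext}
Since it is even in $\chi_-$ and in $\rho_-$, setting both to zero is a further consistent truncation.

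We now make the diagonal fields large, while keeping the last bracket in $U$ finite. Choose constants $\xi,\delta$ and $\beta,\beta_\pm\geq0$ with $\beta_\pm^2=\beta^2\pm\delta$, and set
\begin{gather}
m_1=\ve\xi,\quad m_2=\delta/\ve,\quad w=\ve W,\quad \chi_\pm=\sqrt\ve\,\psi_\pm,\nonumber\\
b=B/\sqrt\ve,\qquad B=\beta+\ve u,\label{scaling}\\
\rho_\pm=P_\pm/\sqrt\ve,\qquad P_\pm=\beta_\pm+\ve v_\pm .\nonumber
\end{gather}
This is only a change of variables, in which the complex field $u$ and the real fields $v_\pm$ are fully dynamical. The bracket in (\ref{reduced}) becomes $\ve$ times
\begin{equation}
W\cdot\curl a-|p|^2-\sum_\pm\big(|\pi_\pm|^2+\tfrac12q_\pm^2\big)-{\cal U},
\end{equation}
where, with $D_\pm=\partial+ia\pm\frac i2\ve W$,
\begin{equation}
p=\partial u+iWB,\quad \pi_\pm=D_\pm\psi_\pm,\quad q_\pm=\partial v_\pm,
\label{defs}
\end{equation}
and
\begin{align}
{\cal U}={}&|B|^2\big(\xi-|\psi_+|^2+|\psi_-|^2\big)^2+8\big(\im B\psi_-\bar\psi_+\big)^2\nonumber\\
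&+\sum_\pm\Big[\tfrac12P_\pm^2\big(\xi\pm2|\psi_\pm|^2\big)^2+|\psi_\pm|^2\Delta_\pm^2\Big],\label{scaledpot}\\
\Delta_\pm={}&2\beta\,\re u-2\beta_\pm v_\pm+\ve\big(|u|^2-v_\pm^2+|\psi_\pm|^2\big).\nonumber
\end{align}
No negative power of $\ve$ remains. In terms of $j_\pm=2\,\im(\bar\psi_\pm\pi_\pm)$, $J=2\,\im(\bar Bp)$ and ${\cal D}=\partial+i\ve W$, the equations of motion are
\begin{gather}
\curl W=j_++j_-,\quad \curl a=J+\tfrac\ve2(j_+-j_-),\label{gaugeeq}\\
{\cal D}\cdot p=\frac{\partial{\cal U}}{\partial\bar u},\quad
D_\pm\cdot\pi_\pm=\frac{\partial{\cal U}}{\partial\bar\psi_\pm},\quad
\partial\cdot q_\pm=\frac{\partial{\cal U}}{\partial v_\pm}.\label{scalareq}
\end{gather}

At $\ve=0$ the fields $u$ and $v_\pm$ enter ${\cal U}$ only through $\Delta_\pm^2$, so they are not sourced when they vanish. We can therefore take
\begin{equation}
u=v_\pm=0,\quad \psi_+=\psi\cos\theta,\quad\psi_-=\psi\sin\theta,
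\label{embed}
\end{equation}
with $\theta$ constant. Then $p=i\beta W$, and the equation for $u$ follows from $\partial\cdot W=0$. Equations (\ref{gaugeeq}) become $\curl W=j$ and $\curl a=2\beta^2W$. The equation for $\psi_\pm$ becomes $D^2\psi=(2\xi\delta+2\lambda_\pm|\psi|^2)\psi$, where
\begin{equation}
\lambda_\pm=\beta^2+\delta\cos2\theta\pm(\delta+2\beta^2\cos2\theta).
\end{equation}
We recover (\ref{LGeq}), with
\begin{equation}
e^2=2\beta^2,\qquad r=2\xi\delta=2m_1m_2,
\label{dict}
\end{equation}
in each of the following cases.
\begin{itemize}
\item \underline{$\lambda\geq e^2/2$:} We drop $\chi_-$ and $\rho_-$ from the start and take $\theta=0$. Only $\lambda_+=3\beta^2+2\delta$ is then relevant, so we choose
\begin{equation}
\delta=\tfrac12\lambda-\tfrac34e^2 .
\end{equation}
The condition $\beta_+^2\geq0$ is precisely $\lambda\geq e^2/2$. This case covers the Bogomolny point, all type II superconductors and, for $\beta=0$, the ungauged model.
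\item \underline{$e^2/4\leq\lambda<e^2/2$:} We keep all the fields. The two equations agree when $\cos2\theta=-\delta/e^2$, and then $\lambda_\pm=e^2/2-\delta^2/e^2$. So we choose
\begin{equation}
\delta=e\sqrt{\tfrac12e^2-\lambda}\,.
\end{equation}
The condition $\beta_-^2\geq0$ is precisely $\lambda\geq e^2/4$. These are type I superconductors.
\end{itemize}
The choice $\xi=r/2\delta$ produces any $r$, except at the single value $\lambda=3e^2/2$, where $\delta=0$. We return to this value below. Note that the two phases are distinguished by the sign of a supersymmetric mass, $m_1$.

So far we have taken a limit of equations. Our main result is that the solutions converge as well.

{\it Let $r$ be real, $e\geq0$, $\lambda>0$ and $\lambda\geq e^2/4$, and let $(\psi,a,W)$ be any smooth solution of (\ref{LGeq}) on $[0,T]\times\mathbb R^2$. Fix a disc of any radius $L$. For all sufficiently small $\ve>0$, all $k$ and all $N=4n$, the ABJM equations with masses (\ref{masses}) have an exact solution of the form (\ref{ansatz}), (\ref{scaling}) on $[0,T]$ times the disc, whose fields $a,W,u,v_\pm,\psi_\pm$ differ from the LG values (\ref{embed}) by $O(\ve)$, together with all their derivatives. For $\lambda=3e^2/2$ the error is $O(\ve^{1/3})$. If $\psi,a,W$ and their derivatives are bounded, the disc can be replaced by the whole plane.}

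The last condition holds, for instance, for Nielsen-Olesen vortices of any winding number, whether or not they are BPS. The order parameter is measured by a gauge invariant operator, since $\Tr Q^\alpha Q_\alpha^\dagger=\frac12N\ve\,(|\psi|^2+o(1))$.

The proof uses a standard stability property of symmetric hyperbolic systems, which we will need again later. Consider
\begin{equation}
\partial_tZ=M^i\partial_iZ+F(Z,\eta),
\label{hyp}
\end{equation}
with $M^i$ constant, real and symmetric, and $F$ smooth. Let $Z_0$ be a smooth solution for $\eta=0$ on $[0,T]\times\mathbb R^2$, and let $z_\eta$ be initial data, smooth in $(x,\eta)$, with $z_0=Z_0|_{t=0}$. Then for small $\eta$ there is a solution with these data on $[0,T]$ times any given disc, and $Z-Z_0=O(\eta)$ with all derivatives.

Indeed, take a compactly supported cutoff $h(x)$ equal to $1$ on the disc, and solve
\begin{equation}
\partial_tY=M^i\partial_iY+h\,[F(Z_0+Y,\eta)-F(Z_0,0)]
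\end{equation}
with $Y|_{t=0}=h(z_\eta-z_0)$. A smooth solution exists, and continues as long as it stays bounded \cite{Majda}. The terms $M^i\partial_i$ drop out of the $H^s$ energy identity. While $|Y|\leq1$, the Moser inequalities give, for every $s\geq2$,
\begin{equation}
\frac{d}{dt}\|Y\|_{H^s}\leq K_s\big(\|Y\|_{H^s}+|\eta|\big).
\end{equation}
Gronwall's inequality yields $\|Y\|_{H^s}=O(\eta)$. Since $H^2(\mathbb R^2)\subset L^\infty$, the bound $|Y|\leq1$ persists up to time $T$ for small $\eta$, and $Z=Z_0+Y$ is the required solution. Time derivatives are estimated from the equation. If $Z_0$ and $\partial_\eta z_\eta$ have uniformly bounded derivatives, the constants do not depend on the center of the disc. The solutions on large discs then agree on their common domains of dependence, and so patch to a solution on the plane.

To bring (\ref{gaugeeq}) and (\ref{scalareq}) to the form (\ref{hyp}) with $\eta=\ve$, we regard $p,\pi_\pm,q_\pm$ as independent fields and evolve as follows.
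\begin{itemize}
\item The scalars $u,\psi_\pm,v_\pm$ evolve by the time components of (\ref{defs}).
\item The time components of $a,W,p,\pi_\pm,q_\pm$ evolve by $\partial\cdot a=\partial\cdot W=0$ and by (\ref{scalareq}).
\item Their spatial components evolve by the spatial components of (\ref{gaugeeq}) and by
\begin{align}
{\cal D}_0p_i-{\cal D}_ip_0&=iW_{0i}B,\nonumber\\
D_{\pm0}\pi_{\pm i}-D_{\pm i}\pi_{\pm0}&=i\big(f_{0i}\pm\tfrac\ve2W_{0i}\big)\psi_\pm,\label{curls}\\
\partial_0q_{\pm i}-\partial_iq_{\pm0}&=0 .\nonumber
\end{align}
Here $f_{0i}$ and $W_{0i}=\partial_0W_i-\partial_iW_0$ are replaced by currents, using (\ref{gaugeeq}).
\end{itemize}
Each vector $X_\mu$ then obeys $\partial_tX_0=\partial_iX_i+\dots$ and $\partial_tX_i=\partial_iX_0+\dots$, where the dots are polynomials in $\ve$ and the undifferentiated fields. This is of the form (\ref{hyp}), and the LG solution solves it at $\ve=0$.

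We have left out the spatial components of (\ref{defs}) and the two Gauss laws, which are the time components of (\ref{gaugeeq}). These constraints propagate. The right-hand sides of (\ref{defs}) satisfy (\ref{curls}) identically, so
\begin{equation}
D_{\pm0}\big(\pi_{\pm i}-D_{\pm i}\psi_\pm\big)=0,
\end{equation}
and similarly for $p_i$ and $q_{\pm i}$. Thus (\ref{defs}) holds at all times if it holds initially. Next, ${\cal U}$ is invariant under the common phase rotation of $\psi_\pm$, and under the variation $u\to u+i\vartheta B$, $\psi_\pm\to(1\pm\frac i2\ve\vartheta)\psi_\pm$ to first order in $\vartheta$. Together with (\ref{scalareq}), these invariances imply that both right-hand sides in (\ref{gaugeeq}) are conserved. The difference between the two sides of each equation in (\ref{gaugeeq}) is therefore a conserved vector with vanishing spatial components, and its time component is independent of $t$.

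It remains to satisfy the constraints at $t=0$. We give $W,u,v_\pm,\psi_\pm,p,q_\pm$ and $\pi_{\pm0}$ their $\ve=0$ values, replace
\begin{equation}
a\to a+\tfrac\ve2\cos2\theta\;W,
\end{equation}
and define $\pi_{\pm i}$ by (\ref{defs}). Then $j_+^0+j_-^0=j^0$, $j_+^0-j_-^0=j^0\cos2\theta$ and $J^0=e^2W^0$, so both Gauss laws follow from (\ref{LGeq}). These data depend smoothly on $\ve$. The stability property now gives a solution of (\ref{reduced}) with the stated error, and the truncation (\ref{ansatz}) lifts it to ABJM.

Finally, for $\lambda=3e^2/2$ we use the first case above, with $\delta=\eta$, $\ve=\eta^3$ and $\xi=r/2\eta$. Up to a constant, the terms of (\ref{scaledpot}) containing $\xi$ are
\begin{equation}
\xi^2\big(|B|^2+\tfrac12P_+^2\big)+2\xi\big(P_+^2-|B|^2\big)|\psi_+|^2=r|\psi_+|^2+O(\eta).
\end{equation}
They are smooth in $\eta$, because $\beta>0$ and the field dependence of $B$ and $P_+$ carries a factor $\eta^3$. The same argument applies with parameter $\eta=\ve^{1/3}$, which completes the proof.

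It is natural to ask what happens to the modes that we dropped. For fixed $\delta\neq0$, the $\ell_i$ and $m_2$ scale as $1/\ve$ while $m_1$ scales as $\ve$. By (\ref{spectrum}), each entry of $Q^\alpha$ and $R^2$ has either a positive $M^2$ of order $\ve^{-2}$ or a bounded $M^2$. No instability therefore grows faster as $\ve\to0$. Some modes other than $\psi$ do stay light, however, including $u$ and $v_\pm$. They are not sourced in the classical limit but would run in loops, so we do not claim that the quantum theory reduces to (\ref{LG}).

\section{Large $N$ limits of the $\mathcal N=6$ theory}

The preceding limit takes $m_1/m_2\to0$. At the maximally supersymmetric point $m_1=m_2=\mu$ this ratio is not available, but $1/N$ can take its place. We give two exact truncations. Both reduce to systems of semilinear wave equations, which are of the form (\ref{hyp}) when the first derivatives are included among the unknowns. The error estimates below then follow from the stability property, and hold on the same regions as before.

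For the first, let $\Omega_1,\Omega_2$ be the $N\times N$ clock and shift matrices of the fuzzy torus \cite{FFZ}, with $\Omega_1\Omega_2=e^{2\pi i/N}\Omega_2\Omega_1$. We set
\begin{equation}
R^1=b\,\one,\quad R^2=0,\quad Q^\alpha=\chi_\alpha\Omega_\alpha\ \ ({\rm no\ sum}),
\end{equation}
with $A$ and $\hat A$ proportional to $\one$. These are exactly the fields invariant under $R^2\to-R^2$ and under conjugation by $\Omega_1$ and $\Omega_2$, combined with the compensating phase rotations of $Q^\alpha$. The truncation is therefore consistent. Since $\sigma=\hat\sigma\propto\one$, the potential is
\begin{equation}
V/N=\mu^2\big(|b|^2+|\chi_1|^2+|\chi_2|^2\big)+g\,|b\chi_1\chi_2|^2,
\end{equation}
with $g=16\sin^2(\pi/N)$. The two gauge field equations coincide, so we may take $A=\hat A$. The scalars are then neutral, and $A$ is found afterwards from their conserved current by the Poincar\'e lemma. Setting $\chi_1=\chi_2=\psi$ and $b=B/\sqrt g$, we are left with
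\begin{equation}
\Box\psi=\big(\mu^2+|B|^2|\psi|^2\big)\psi,\quad \Box B=\big(\mu^2+g|\psi|^4\big)B .
\end{equation}
At $g=0$ the second equation is solved by $B=\sqrt{2\lambda}\,e^{-i\mu t}$, and the first becomes the LG equation. The background obeys its equation of motion by rotating. Since $g=O(N^{-2})$, we conclude:

{\it Every smooth solution of the complex LG model with $e=0$, $r=\mu^2$ and any $\lambda>0$ is approximated, with error $O(N^{-2})$, by exact solutions of the $\mathcal N=6$ theory.}

The second truncation reaches the ordered phase. It interpolates between fuzzy sphere vacua, in the spirit of the domain walls of \cite{BHP,HL}. We take $\mu>0$ and rescale the fields and coordinates so that $\mu=1$. Let $N=2d$ with $d\geq4$, and let ${\cal V}_d$ be the $d$-dimensional irreducible representation of $SU(2)$. We let $SU(2)$ act on the doublet index of $R^\alpha$, on the rows as ${\cal V}_{d+1}\oplus{\cal V}_{d-1}$, and on the columns as ${\cal V}_d\oplus{\cal V}_{d-2}$ plus two singlets. We keep the fields invariant under this action, under charge conjugation and under $Q^\alpha\to-Q^\alpha$. By the Wigner-Eckart theorem,
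\begin{equation}
R^\alpha=x_1K_1^\alpha+x_2K_2^\alpha+x_3K_3^\alpha,\qquad Q^\alpha=0 .
\end{equation}
The $x_l$ are real, and the $K_l^\alpha$ are the real Clebsch-Gordan matrices in the blocks $(d+1,d)$, $(d-1,d)$ and $(d-1,d-2)$, normalized by $\sum_\alpha\|K_l^\alpha\|^2=1$. The invariant gauge fields vanish, apart from a free Chern-Simons field on the two empty columns, which we set to zero.

By Schur's lemma, $\sigma$ and $\hat\sigma$ are multiples of the identity on each irreducible summand, and are fixed by their traces there. The Lagrangian is thus proportional to $-\sum_l[(\partial x_l)^2+x_l^2\omega_l^2]$, with
\begin{align}
\omega_1&=1+\frac{x_1^2}{d+1}-\frac{x_1^2+x_2^2}{d},\nonumber\\
\omega_2&=1+\frac{x_2^2+x_3^2}{d-1}-\frac{x_1^2+x_2^2}{d},\label{omegas}\\
\omega_3&=1+\frac{x_2^2+x_3^2}{d-1}-\frac{x_3^2}{d-2}.\nonumber
\end{align}
We expand around the supersymmetric vacuum with two spheres of sizes $d+1$ and $d-1$, by writing
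\begin{equation}
x_1=\sqrt{d(d+1)}+y_1,\quad x_3=\sqrt{(d-1)(d-2)}+y_3 .
\end{equation}
The potential is then a polynomial in $y_1,x_2,y_3$ whose coefficients are analytic in $1/d$. At $1/d=0$ it is
\begin{equation}
V_\infty=(2y_1+x_2^2)^2+(2y_3-x_2^2)^2+4x_2^2(1+y_1-y_3)^2 .
\end{equation}
On the line $(y_1,x_2,y_3)=\zeta\,(-\frac12,1,\frac12)$ we find
\begin{equation}
\nabla V_\infty=8\zeta(1-\zeta)(1-2\zeta)\,\big(-\tfrac12,1,\tfrac12\big),
\end{equation}
which is parallel to the line. The three equations of motion therefore collapse to $\Box\zeta=4\zeta(1-\zeta)(1-2\zeta)$. Putting $2\zeta-1=\sqrt\lambda\,\psi/\mu$ and restoring $\mu$, this is $\Box\psi=-2\mu^2\psi+2\lambda\psi^3$. We conclude:

{\it Every smooth real solution of the LG model with $e=0$, $r=-2\mu^2$ and any $\lambda>0$ is approximated, with error $O(N^{-1})$, by exact solutions of the $\mathcal N=6$ theory of even rank.}

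Both minima of the double well come from exact supersymmetric vacua. One is our expansion point $\zeta=0$. The other, $\zeta=1$, is the large $d$ limit of $x_1^2=d^2-1$, $x_2^2=1$, $x_3^2=d(d-2)$, where all three expressions (\ref{omegas}) vanish.

In summary, the LG model cannot be embedded exactly in ABJM by an ansatz of the type used so far, but it is a limit of exact truncations, and every smooth LG solution is reached in this limit. With $\mathcal N=2$ masses we obtain both phases for all $\kappa\geq1/2$ and for $e=0$. With $\mathcal N=6$ masses we obtain the complex model with $r\geq0$ and the real model with either sign of $r$. Our estimates hold on arbitrary but fixed time intervals. The range $\kappa<1/2$, the gauged model at the $\mathcal N=6$ point and the gravity duals of these solutions remain open.

\end{document}
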